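\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}[2]{\lfloor #1 \rfloor_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Polynomial Ergodic Averages by Thresholding]{Polynomial Ergodic Averages by Thresholding: A Short Proof of the Variational Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krause's theorem that, for $r>2$, the $r$-variation of the ergodic averages
\[ M_Nf:=\frac1N\sum_{n\le N}\tau^{P(n)}f \]
along a polynomial $P$ with integer coefficients is bounded on $L^2$. We cut the Weyl sum into layers according to its size, and show that each layer is a step function of $N$, up to an error with small square function. Only the spectral theorem and L\'epingle's martingale inequality are used without proof.
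\end{abstract}
\maketitle

\section{Introduction}
Fix a $\sigma$-finite measure space $(X,\Sigma,\mu)$ and an invertible measure-preserving map $\tau$, acting on functions by $\tau f:=f\circ\tau$. To a polynomial
\[ P(n)=b_dn^d+\dots+b_1n+b_0,\qquad b_i\in\Z,\quad b_d\ne0,\quad d\ge1, \]
we attach the means
\[ M_Nf:=\frac1N\sum_{n=1}^N\tau^{P(n)}f. \]
For $f\in L^2(X)$ these converge almost everywhere. This is Birkhoff's theorem \cite{BI} when $P(n)=n$, and Bourgain's \cite{B1} in general. The following quantity, which Bourgain brought into the subject, measures how much a sequence moves on the way to its limit.

\begin{definition}
The \emph{$r$-variation} of a sequence of functions $\{f_k\}$ is
\[ \V^r(f_k)(x):=\sup_{k_0<\dots<k_J}\Big(\sum_{i=1}^{J}|f_{k_i}(x)-f_{k_{i-1}}(x)|^r\Big)^{1/r}. \]
\end{definition}

Finiteness of $\V^r$ forces convergence, so Bourgain's $L^2$ theorem is contained in the next result, which is the subject of this note.

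\begin{theorem}[Krause {\cite[Theorem 1.3]{K}}]\label{main}
For every $r>2$ and every $P$ as above there is a constant $C_{r,P}$ such that, for all $(X,\Sigma,\mu,\tau)$ and all $f\in L^2(X)$,
\[ \|\V^r(M_Nf:N\ge1)\|_{L^2(X)}\le C_{r,P}\|f\|_{L^2(X)}. \]
\end{theorem}

The shift on $X=\Z$ is allowed, so the convolution form \cite[Proposition 1.4]{K} is a special case.

The proof in \cite{K} uses the circle method to approximate the Weyl sum
\[ m_N(\alpha):=\frac1N\sum_{n=1}^Ne(P(n)\alpha) \]
by a sum, over rationals, of Gauss sums times oscillatory integrals. It then treats dyadic $N$ (the long variation) by a multi-frequency entropy estimate, and the remaining $N$ (the short variation) by a second analysis of the major arcs. Zorin-Kranich \cite{ZK} simplified the short variation by passing to a denser sequence of times. Mirek and Trojan \cite{MT} replaced the entropy estimate by the Rademacher--Menshov inequality. Ionescu--Wainger theory later gave the theorem on every $L^p$, $1<p<\infty$ \cite{MST,MSZ}, and it also underlies the recent streamlined accounts \cite{M,KMSZ}. These arguments all retain the circle method's analysis of the major arcs.

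On $L^2$, most of this can be dropped. We decompose $m_N$ according to its own size, into layers of height about $2^{-s}$, and in the $s$th layer we remember only the leading $s+1$ binary digits of $N$. For fixed $\alpha$, a layer is essentially constant on one long range of $N$, and zero afterwards. The transitions take up $O(s)$ dyadic scales, hence $O(s2^s)$ remembered times. We need not know what happens at those times: their square function is trivially $O(2^{-s}\sqrt{s2^s})$, which is summable in $s$.

As a result the proof has no major arc asymptotic formula, no oscillatory integrals, no separate bound for Gauss sums, and no splitting into long and short variation. Nor does it need entropy, Ionescu--Wainger theory, or transference between $X$, $\Z$ and $\mathbb{R}$. The method is special to $L^2$. We do not revisit the $L^p$ estimates or the failure at $r=2$, which are also discussed in \cite{K}.

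\bigskip

The note is arranged as follows:

In \S 2 we record four rules for estimating variations of multipliers;

In \S 3 we bound the variation of the projections onto neighborhoods of rationals with small denominator;

In \S 4 we prove Theorem \ref{main}, granting three facts about $m_N$ (Proposition \ref{est}); and

In \S 5 we prove these facts.

\subsection{Acknowledgements}
The contribution here is the decomposition \eqref{layers} and the estimate for its terms. The supporting lemmas rest on known ideas, and are proved so that the whole argument is on view.

The closest earlier work is \cite{MT}. Proposition \ref{multi} is a rational, variational form of Bourgain's multi-frequency lemma \cite[\S 4]{B1}, and its proof adapts the strategy of \cite{MT}: Rademacher--Menshov at small scales, a common denominator at large ones. Lemma \ref{walk} uses Rota's dilation \cite{R}, which was applied to variations by Jones and Reinhold \cite{JR}; see \cite[\S 3]{BIK} for a recent argument of this kind. Lemma \ref{weyl} is the inverse form of Weyl's inequality, and we follow the standard proof, as in Green and Tao \cite[\S\S 3--4]{GT}. It is used with a free parameter $\delta$ in \cite{M} as well. Rounding $N$ ever more finely is a form of chaining, related to \cite[Lemma 4.2]{K}, and the maps $\phi_s$ of \S 4 are the soft thresholds of statistics.

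\subsection{Notation}
Put $e(t):=e^{2\pi it}$ and $\TT:=\mathbb{R}/\Z$, and let $\|t\|_\TT$ be the distance from $t$ to $\Z$. By $A\lesssim B$ or $A=O(B)$ we mean $|A|\le CB$, where $C$ may depend on $P$ but on nothing else. For an integer $R\ge2$,
\[ \rho_R(\alpha):=\min\{\|\alpha-a/q\|_\TT: a\in\Z,\ 1\le q\le R\}. \]
The exponent $r>2$ is fixed throughout.

\section{Preliminaries}
The operator $\tau$ is unitary on $L^2(X)$. The spectral theorem assigns to each bounded Borel function $m$ on $\TT$ an operator $m(\tau)$, linearly and multiplicatively, with $e(n\alpha)$ corresponding to $\tau^n$. Moreover
\begin{equation}\label{spec}
\|m(\tau)f\|_2^2=\int_\TT|m|^2\,d\sigma_f
\end{equation}
for a positive measure $\sigma_f$ of mass $\|f\|_2^2$. For a sequence $\{m_k\}$ of such functions, set
\[ \|m_k\|_\V:=\sup_{\|f\|_2\le1}\|\V^r(m_k(\tau)f)\|_2. \]
Since $M_N=m_N(\tau)$ for the Weyl sums $m_N$, our goal is to bound $\|m_N\|_\V$.

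\begin{lemma}\label{rules}
The following hold for arbitrary sequences of bounded Borel functions.
\begin{enumerate}
\item[(a)] If $m_k=\sum_sm_{s,k}$, with $\sum_s\sup|m_{s,k}|<\infty$ for each $k$, then $\|m_k\|_\V\le\sum_s\|m_{s,k}\|_\V$.
\item[(b)] If $c=c(\alpha)$ is independent of $k$, then $\|c\,m_k\|_\V\le\sup|c|\cdot\|m_k\|_\V$.
\item[(c)] If $\pi$ is a non-decreasing map of indices, independent of $\alpha$, then $\|m_{\pi(k)}\|_\V\le\|m_k\|_\V$.
\item[(d)] $\|m_k\|_\V\le2\sup_\alpha\big(\sum_k|m_k(\alpha)|^2\big)^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), each series $\sum_sm_{s,k}(\tau)f$ converges absolutely in $L^2$, hence almost everywhere, and $\V^r$ is subadditive. For (b), replace $f$ by $c(\tau)f$. Part (c) holds because deleting or repeating terms cannot increase $\V^r$. For (d), combine $\V^r(f_k)\le\V^2(f_k)\le2(\sum_k|f_k|^2)^{1/2}$ with \eqref{spec}.
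\end{proof}

We also need the following classical inequality.

\begin{theorem}[L\'epingle \cite{L}]\label{lep}
There is a constant $\Lambda_r\ge1$, depending only on $r>2$, such that
\[ \|\V^r(\E[F\mid\F_n])\|_2\le\Lambda_r\|F\|_2 \]
whenever $F\in L^2$ and $\F_0\supset\F_1\supset\cdots$ are $\sigma$-algebras on each of which the underlying measure is $\sigma$-finite.\footnote{The usual statement concerns increasing filtrations of probability spaces. To reduce to it, restrict to $n\le n_0$, reverse the order, cut the space into $\F_{n_0}$-measurable sets of finite measure, and let $n_0\to\infty$.}
\end{theorem}

\section{The Rational Frequencies}
We begin with the fractions having a common denominator $Q$, which are seen by a random walk with step $Q$.

\begin{lemma}\label{walk}
For every integer $Q\ge1$, we have $\|\cos^{2n}(\pi Q\alpha):n\ge0\|_\V\le\Lambda_r$.
\end{lemma}
\begin{proof}
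Let $T:=\tau^Q$ and $B:=\frac12(I+T)$, so that $\cos^{2n}(\pi Q\alpha)$ is the multiplier of $B^n(B^*)^n$. Give $\{0,1\}^\N$ the fair coin-tossing measure. On $X\times\{0,1\}^\N$ put
\[ S_n:=\omega_1+\dots+\omega_n,\qquad x_n:=T^{S_n}x, \]
and let $\F_n$ be generated by $x_n,\omega_{n+1},\omega_{n+2},\dots$. These $\sigma$-algebras decrease, since $x_{n+1}=T^{\omega_{n+1}}x_n$.

The change of variables $(x,\omega)\mapsto(x_n,\omega)$ preserves the product measure. In the new variables $f(x)=f(T^{-S_n}x_n)$, and conditioning on $\F_n$ means averaging over $\omega_1,\dots,\omega_n$. Hence
\[ Y_n:=\E[f(x)\mid\F_n]=((B^*)^nf)(x_n). \]
Averaging over $\omega$ with $x$ fixed gives $\E_\omega Y_n=B^n(B^*)^nf(x)$. So $\V^r(B^n(B^*)^nf)\le\E_\omega\V^r(Y_n)$, and Cauchy--Schwarz and Theorem \ref{lep} finish the proof.
\end{proof}

\begin{proposition}\label{multi}
For $R\ge2$ and $j\ge0$, let $\chi_j$ be the indicator of $\{\alpha:2^j\rho_R(\alpha)\le1\}$. Then
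\[ \|\chi_j\|_\V\lesssim\Lambda_r+\log R. \]
\end{proposition}
\begin{proof}
Write $\rho:=\rho_R(\alpha)$, $Q:=R!$ and $\Omega:=\{\alpha:Q\rho\le1/2\}$. We treat $1_\Omega\chi_j$ and $1_{\Omega^c}\chi_j$ in turn.

On $\Omega$, compare $\chi_j$ with $\psi_j:=\cos^{2n_j}(\pi Q\alpha)$, where $n_j:=\lfloor4^j/Q^2\rfloor$. Since $Q\alpha\equiv\pm Q\rho \pmod 1$, we have
\[ \psi_j=(1-\sin^2(\pi Q\rho))^{n_j},\qquad 2Q\rho\le\sin(\pi Q\rho)\le\pi Q\rho. \]
If $2^j\rho\le1$, this gives $0\le1-\psi_j\le\pi^24^j\rho^2$. If $2^j\rho>1$, then $2^j>2Q$, so $n_j\ge4^j/(2Q^2)$ and $0\le\psi_j\le\exp(-2\cdot4^j\rho^2)$. Thus $\sum_j|\chi_j-\psi_j|^2\lesssim1$ on $\Omega$. By Lemmas \ref{rules} and \ref{walk},
\[ \|1_\Omega\chi_j\|_\V\le\|\psi_j\|_\V+\|1_\Omega(\chi_j-\psi_j)\|_\V\lesssim\Lambda_r. \]

Off $\Omega$, we have $\chi_j(\alpha)=1$ exactly for $0\le j<J(\alpha)$, where $J(\alpha)$ is an integer less than $2+\log_2Q\le2+R^2$. So $J(\alpha)<2^L$ for some $L\lesssim\log R$. The binary expansion of $J(\alpha)$ partitions $[0,J(\alpha))$ into intervals $[2^lk,2^l(k+1))$, at most one for each $0\le l<L$. Let $w_{l,k}(\alpha):=1$ if $\alpha\notin\Omega$ and this interval occurs, and $w_{l,k}(\alpha):=0$ otherwise. Then
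\[ 1_{\Omega^c}\chi_j=\sum_{0\le l<L}w_{l,\lfloor j/2^l\rfloor},\qquad\sum_kw_{l,k}^2\le1, \]
and Lemma \ref{rules} (a), (c), (d) gives $\|1_{\Omega^c}\chi_j\|_\V\le2L$.
\end{proof}

\section{The Proof of Theorem \ref{main}}
The Weyl sums enter only through the next proposition, which is proved in \S 5.

\begin{proposition}\label{est}
There is an integer $C=C(P)\ge1$ such that, for all $\alpha\in\TT$ and $N\ge1$:
\begin{enumerate}
\item $|m_N(\alpha)-m_{N'}(\alpha)|\le2(N-N')/N$ for $1\le N'\le N$;
\item $|m_N(\alpha)-m_q(a/q)|\lesssim q/N+N^d\|\alpha-a/q\|_\TT$ for every fraction $a/q$; and
\item if $s\ge1$ and $|m_N(\alpha)|\ge2^{-s}$, then $N^d\rho_R(\alpha)\le R$, where $R=2^{Cs}$.
\end{enumerate}
\end{proposition}

For each $s\ge0$ we make two approximations, both of accuracy $O(2^{-s})$.

First, we round the time. Let $\rd Ns$ be obtained from $N$ by keeping its leading $s+1$ binary digits and replacing any others by zeros. The map $N\mapsto\rd Ns$ is non-decreasing, sends each block $[2^j,2^{j+1})$ into itself, and takes at most $2^s$ values there. Also $0\le N-\rd Ns\le2^{-s}N$.

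Second, we shrink the value. For $z\in\mathbb{C}$, let $\phi_s(z)$ be $z$ minus the point of the disc $\{|w|\le2^{-s}\}$ nearest to $z$. Then $\phi_s$ vanishes on this disc, satisfies $|\phi_s(z)-z|\le2^{-s}$, and is $2$-Lipschitz.

By Proposition \ref{est} (1),
\[ |\phi_s(m_{\rd Ns})-m_N|\le3\cdot2^{-s}, \]
while $\phi_0(m_{\rd N0})=0$ because $|m_N|\le1$. Telescoping, we obtain
\begin{equation}\label{layers}
m_N=\sum_{s\ge1}g_{s,N},\qquad g_{s,N}:=\phi_s(m_{\rd Ns})-\phi_{s-1}(m_{\rd N{s-1}}),
\end{equation}
with $|g_{s,N}|\le9\cdot2^{-s}$. By Lemma \ref{rules} (a), Theorem \ref{main} follows, with $C_{r,P}\lesssim\Lambda_r$, on summing the following estimate over $s$.

\begin{proposition}\label{layer}
For each $s\ge1$,
\[ \|g_{s,N}:N\ge1\|_\V\lesssim2^{-s}(\Lambda_r+s)+\sqrt s\,2^{-s/2}. \]
\end{proposition}
\begin{proof}
Let $R:=2^{Cs}$ and $\rho:=\rho_R(\alpha)$. For each $\alpha$, let $a/q$ be a fraction with $q\le R$ and $\|\alpha-a/q\|_\TT=\rho$, ties being broken by a fixed ordering. Put
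\[ c(\alpha):=\phi_s(m_q(a/q))-\phi_{s-1}(m_q(a/q)),\qquad\text{so that}\quad|c|\le3\cdot2^{-s}. \]
With $\chi_j$ as in Proposition \ref{multi}, define $E_N$ by
\[ g_{s,N}=c\,\chi_{dj}+E_N,\qquad j=\lfloor\log_2N\rfloor. \]
By Lemma \ref{rules} (b), (c) and Proposition \ref{multi}, the first term contributes $O(2^{-s}(\Lambda_r+s))$.

The error depends on $N$ only through $\rd Ns$. So Lemma \ref{rules} (c), (d) gives
\begin{equation}\label{err}
\|E_N\|_\V\le2\sup_\alpha\Big(2^s\sum_{j\ge0}\epsilon_j(\alpha)^2\Big)^{1/2},\qquad\epsilon_j:=\max_{2^j\le N<2^{j+1}}|E_N|.
\end{equation}
Fix $\alpha$, and sort the scales $j$ into three classes.
\begin{itemize}
\item \emph{Suppose $2^{dj}\rho>R$.} Then $\chi_{dj}=0$. By Proposition \ref{est} (3), $|m_N|<2^{-s}$ for all $N\ge2^j$, so both terms of $g_{s,N}$ vanish on the $j$th block. Hence $\epsilon_j=0$.
\item \emph{Suppose $2^{dj}\rho\le1/R$ and $2^j\ge R^2$.} Then $\chi_{dj}=1$. By Proposition \ref{est} (2) and the Lipschitz property of $\phi_s$ and $\phi_{s-1}$,
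\[ \epsilon_j\lesssim R2^{-j}+2^{dj}\rho. \]
Summing two geometric series, we find that these $\epsilon_j$ add up to $O(1/R)=O(2^{-s})$.
\item \emph{Otherwise, $2^j<R^2$ or $1/R<2^{dj}\rho\le R$.} There are $O(\log R)=O(s)$ such $j$, and for each we use the trivial bound $\epsilon_j\le12\cdot2^{-s}$.
\end{itemize}
Altogether $\sum_j\epsilon_j^2\lesssim s4^{-s}$, and \eqref{err} yields $\|E_N\|_\V\lesssim\sqrt s\,2^{-s/2}$.
\end{proof}

\section{Proof of Proposition \ref{est}}
The first two points are immediate, and the third comes from Weyl differencing in the following form.

\begin{lemma}\label{weyl}
For each $d\ge1$ there is $C_d$ with the following property. Let $0<\delta\le1/2$, let $I\subset\{1,\dots,N\}$ be an interval, and let $g$ be a real polynomial of degree at most $d$ in which $n^d$ has coefficient $\theta$. If
\[ \Big|\sum_{n\in I}e(g(n))\Big|\ge\delta N, \]
then $\|q\theta\|_\TT\le\delta^{-C_d}N^{-d}$ for some integer $1\le q\le\delta^{-C_d}$.
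\end{lemma}
\begin{proof}
For $d=1$, summing the geometric series gives $\|\theta\|_\TT\le1/(2\delta N)$. Let $d\ge2$, assume the result for $d-1$, and set
\[ K:=(8/\delta^2)^{C_{d-1}},\qquad\eta:=\frac{\delta^2}{8K},\qquad\epsilon:=KN^{1-d}. \]
Both $K$ and $1/\eta$ are at most fixed powers of $1/\delta$. If $N<16K/\eta^2$, then $q=1$ works once $C_d$ is large. Otherwise $\epsilon\le\eta^2/16$ and $\delta^2N\ge\eta N\ge2$.

Squaring the hypothesis gives
\[ \delta^2N^2\le N+2\sum_{h=1}^N\Big|\sum_{n\in I\cap(I-h)}e(g(n+h)-g(n))\Big|, \]
so the inner sum has modulus at least $\delta^2N/8$ for at least $\delta^2N/8$ values of $h$. Its phase has degree at most $d-1$, and $n^{d-1}$ has coefficient $dh\theta$. By induction, each such $h$ has a positive integer $q_h\le K$ with $\|q_hdh\theta\|_\TT\le\epsilon$. Pigeonholing, we find $q_0\le K$ and a set $H\subset\{1,\dots,N\}$ with $|H|\ge\eta N$ such that
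\[ \|h\gamma\|_\TT\le\epsilon\quad\text{for all }h\in H,\qquad\text{where }\gamma:=dq_0\theta. \]

Two elements of $H$ differ by some $1\le k\le2/\eta$, and so $\beta:=\|k\gamma\|_\TT\le2\epsilon$. Suppose $\beta>0$. Some residue class modulo $k$ contains at least $\eta^2N/2$ elements of $H$. Along this class, $h\gamma$ is congruent modulo $1$ to a real arithmetic progression with step $\pm\beta$ and at most $N$ terms. The progression comes within $\epsilon$ of at most $N\beta+2$ integers, and has at most $2\epsilon/\beta+1\le4\epsilon/\beta$ terms within $\epsilon$ of each. Therefore
\[ \frac{\eta^2N}2\le4\epsilon N+\frac{8\epsilon}\beta\le\frac{\eta^2N}4+\frac{8\epsilon}\beta. \]
It follows that $\beta\le32K\eta^{-2}N^{-d}$, which is also true if $\beta=0$. Take $q:=dq_0k\le2dK/\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}]
For (1), write
\[ m_N-m_{N'}=\frac1N\sum_{N'<n\le N}\big(e(P(n)\alpha)-m_{N'}\big). \]

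For (2), the bound $|P(n)|\lesssim N^d$ for $1\le n\le N$ gives
\[ |m_N(\alpha)-m_N(a/q)|\lesssim N^d\|\alpha-a/q\|_\TT. \]
Since $n\mapsto e(P(n)a/q)$ has period $q$, we also have $|m_N(a/q)-m_q(a/q)|\le2q/N$.

For (3), choose $C$ with $2^C\ge|b_d|2^{C_d}$, and apply Lemma \ref{weyl} with $g=\alpha P$ and $\delta=2^{-s}$. The resulting integer $q':=|b_d|q$ satisfies $q'\le R$ and $\|q'\alpha\|_\TT\le RN^{-d}$. Hence $\rho_R(\alpha)\le\|q'\alpha\|_\TT/q'\le RN^{-d}$.
\end{proof}

\end{document}
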